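# Nonlinear IIB supergravity from the IKKT renormalization group flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrating out a stack of $M$ D-instantons in the IKKT matrix model generates an $F^4$ term proportional to the supergravity harmonic $H$. This tests the dual background at linear order. Here we compute the next order. The stack has no Gaussian term and cannot be treated perturbatively. However, through order $g^2$ and sixth order in the commutator $F$, only two of its correlators contribute, and both are known exactly. For a probe with any constant commutator of rank up to eight, the planar $g^2$ corrections of order $F^0$, $F^2$ and $F^4$ cancel. The $F^6$ term equals the $H^2$ term of the Dirac–Born–Infeld action, in all three tensor structures and in normalization. One of the two correlators also determines a running coupling for the Brézin–Zinn-Justin flow. It obeys $g_s\propto N$ exactly at finite $N$, with all generated operators retained and no coarse graining.

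## Introduction

The worldvolume theory of D-instantons is the IKKT matrix integral [1], with action

$$
S=S_B+S_F=-\frac{1}{4g^2}\mathrm{Tr}[X_m,X_n]^2-\frac{1}{2g^2}\mathrm{Tr}\,\psi\gamma^m[X_m,\psi]. \tag{1}
$$

Here $g^2=g_s/(8\pi^3\alpha'^2)$, and $\gamma^m,\bar\gamma^m$ are symmetric $16\times16$ matrices obeying $\gamma^m\bar\gamma^n+\gamma^n\bar\gamma^m=2\delta^{mn}$. The model has no spacetime, so the origin of the radial direction in its proposed dual [2] is not obvious.

Guan, Karlsson, Reymond and Van Riet [3] recently approached this problem by lowering the rank of the matrices in two ways. On the Coulomb branch, they identified the coefficient of the one-loop $F^4$ term of [1] with the D-instanton harmonic. For the flow of Brézin and Zinn-Justin (BZJ) [4], they obtained $g_s\propto N$ from the coarse-grained partition function at large $N$. They left open whether this running holds for expectation values once the generated operators are included.

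The first of these matches is linear in the number of instantons removed. The same is true of the earlier comparison for probes with constant flux [5]. Nonlinear effects are known to match at two loops for D0-branes [6] and D3-branes [7], and Chepelev and Tseytlin conjectured a general pattern of this kind for super Yang–Mills theory [8]. For IKKT, Hambli [9] studied two loops and concluded that the $1/r^8$ interaction is not renormalized. To our knowledge the nonlinear term itself has not been obtained. Recent tests of backreacted geometries [10–12] use the mass-deformed, polarised model instead.

Zero dimensions poses a particular difficulty. The two-loop graphs of [6,7] contain a propagator for the massless fields of the source stack. In IKKT there is no such propagator, and those fields are strongly coupled for every $g$.

In this letter we replace the missing propagator by exact correlators of the stack. This extends both results of [3]. We first derive the term of order $H^2$ in the probe action from the matrix integral. We then obtain the BZJ running from an expectation value at finite $N$.

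## Probe branes in the D-instanton background

We begin with the supergravity prediction. The near-horizon background of $M$ D-instantons is [2]

$$
ds^2=H^{1/2}d\vec r^{\,2},\qquad e^\phi=g_sH,\qquad H=\frac{384\pi^3g_sM\alpha'^4}{r^8}, \tag{2}
$$

with $iC_0=-e^{-\phi}$ up to a constant. In terms of $U=r/2\pi\alpha'$, define

$$
h=(2\pi\alpha')^2H=\frac{48g^2M}{U^8}. \tag{3}
$$

At sixth order the non-Abelian Dirac–Born–Infeld (DBI) action has ordering ambiguities. They are absent when the commutators are proportional to the identity. We therefore take probe matrices $Y_m$ with

$$
[Y_m,Y_n]=\Phi_{mn},\qquad \Phi_{2k-1,2k}=-\Phi_{2k,2k-1}=if_k, \tag{4}
$$

and all other components of $\Phi$ zero. Here $f_k>0$ for $k\le q$ and $f_k=0$ for $q<k\le5$, with $q\le4$. The remaining $10-2q$ matrices equal a constant vector $\vec\Delta\neq0$. This classical solution of (1) is a flat D$(2q-1)$-brane carrying D-instanton density $\rho=\prod_{k\le q}(2\pi f_k)^{-1}$ [1,5].

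The DBI action together with the axion coupling [13] is

$$
S_{\rm DBI}=\rho\int d^{2q}\sigma\,\frac{1}{g^2h}\Big[\prod_k(1+hf_k^2)^{1/2}-1\Big],\qquad U^2=\sigma^2+\Delta^2 . \tag{5}
$$

For $q=4$ there is also a parity-odd coupling to $C_8$, which does not depend on $|\vec\Delta|$. Writing $p_r(f)=\sum_kf_k^{2r}$ and using (3),

$$
S_{\rm DBI}=\rho\int d^{2q}\sigma\Big[\frac{p_1}{2g^2}-\frac{6M}{U^8}(2p_2-p_1^2)+\frac{48g^2M^2}{U^{16}}(8p_3-6p_1p_2+p_1^3)+\dots\Big]. \tag{6}
$$

The second term is the one matched in [3]. If the dilaton and the warp factor are treated as two unknown functions, the first two terms of (6) determine them. The third term then has no freedom left, so each of its three coefficients is a test.

## Nonlinear profile from the Coulomb branch

### Two exact correlators

Consider the $SU(M)$ model, with fields $Z_m,\zeta_\alpha$, and let $d=M^2-1$. Its partition function and its bosonic moments of degree below 14 converge absolutely [14]. The partition function is non-zero by [15]. We define fermionic insertions with a cutoff on $\mathrm{Tr}Z^2$ that is removed at the end.

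The Pfaffian is homogeneous of degree $8d$ in the $10d$ bosonic variables. The integral of $e^{-aS_B-bS_F}$ is therefore proportional to $a^{-9d/2}b^{8d}$. This familiar scaling argument [16] gives

$$
\langle S_B\rangle=\tfrac92d,\qquad\langle S_F\rangle=-8d .
$$

Each of the following correlators admits only one $SO(10)$-invariant tensor structure. With $\nu=g^2(M^2-1)$, it follows that

$$
\langle\mathrm{Tr}[Z_a,Z_b][Z_c,Z_e]\rangle=-\frac\nu5(\delta_{ac}\delta_{be}-\delta_{ae}\delta_{bc}), \tag{7}
$$

$$
\langle\mathrm{Tr}\,\zeta_\alpha Z_a\zeta_\beta\rangle=\frac{\nu}{20}\bar\gamma^a_{\alpha\beta}. \tag{8}
$$

The moments $\langle\mathrm{Tr}\,\zeta\zeta\rangle$ and $\langle\mathrm{Tr}ZZZ\rangle$ vanish by symmetry. Scaling does not determine $\langle\mathrm{Tr}Z^2\rangle$ or the totally symmetric quartic moment. We will see that neither is needed.

### Integrating out the stack

Split $X_m=B_m+W_m$ into diagonal and off-diagonal blocks:

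$$
X_m=\begin{pmatrix}Y_m&w_m\\ w_m^\dagger&Z_m\end{pmatrix},\qquad \psi=\begin{pmatrix}0&\lambda\\ \bar\lambda&\zeta\end{pmatrix}. \tag{9}
$$

We use the shifts of $X$ and $\psi$ by the identity to make $Z$ and $\zeta$ traceless. We hold $Y$ fixed, set its fermionic partners to zero, and integrate over everything else. The action (5) is linear in the number of copies of the probe. It should thus be compared with the part of the effective action that has a single trace over probe indices. We call that part $S_{\rm eff}$.

To keep the $SU(M)$ integral intact, we gauge fix only the off-diagonal generators, using the equivariant method of [17]. Introduce off-diagonal ghosts $c,\bar c$ and an auxiliary field $b$, with

$$
\delta X=[c,X],\quad\delta c=0,\quad\delta\bar c=b,\quad\delta b=-[c^2,\bar c].
$$

Adding $g^{-2}\delta\,\mathrm{Tr}\,\bar c\,([B_m,W_m]+b/2)$ and eliminating $b$ gives

$$
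g^2S_{\rm gf}=\mathrm{Tr}\Big(-\tfrac12[B_m,W_m]^2+\bar c[B_m,[B_m,c]]-\bar c[W_m,[W_m,c]]-\bar c^2c^2\Big). \tag{10}
$$

At one loop this is the background Feynman gauge of [1].

Define $P_mw=Y_mw-wZ_m$, $\mathcal F_{mn}=[P_m,P_n]$ and $\mathcal G_{mn}=w_mw_n^\dagger$. The purely bosonic terms containing $w$ are

$$
g^2S\supset\mathrm{Tr}\,w_m^\dagger(P^2\delta_{mn}+2\mathcal F_{mn})w_n+\tfrac12\mathrm{Tr}\big(\mathcal G_{mm}\mathcal G_{nn}+\mathcal G_{mn}\mathcal G_{nm}-2\mathcal G_{mn}\mathcal G_{mn}\big). \tag{11}
$$

We expand in $g$ at fixed $Y$. The heavy fields are of order $g$, while $Z\sim g^{1/2}$ and $\zeta\sim g^{3/4}$. Heavy fields occur in pairs, so they have no cubic vertex. Higher cumulants of the $SU(M)$ average have more than one probe trace. Through order $g^2$ there are therefore exactly three contributions. We express them through

$$
G=(Y^2+2\Phi)^{-1},\qquad G_0=(Y^2)^{-1},\qquad R=(\gamma\cdot Y)^{-1},
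$$

and write $\partial_a$ for the derivative under a shift of $Y_a$ by a multiple of the identity.

*Quartic vertices.* The contractions with two source index loops use $\langle\mathcal G_{mn}\rangle=g^2MG_{mn}$ and its ghost analogue. The other contractions have two probe traces. Equations (10) and (11) give $g^2M^2E$, where

$$
E=\mathrm{Tr}\Big[\tfrac12G_{mm}G_{nn}+\tfrac12G_{mn}G_{nm}-G_{mn}G_{mn}+2G_0G_{mm}-G_0^2\Big]. \tag{12}
$$

*Fermions of the stack.* The heavy fermions appear as

$$
g^2S\supset-\mathrm{Tr}\big(\bar\lambda\,\gamma\cdot P\,\lambda+\bar\lambda\gamma^nw_n\zeta+\zeta\gamma^mw_m^\dagger\lambda\big).
$$

Integrating them out leaves their determinant and the term $g^{-2}\mathrm{Tr}\,\zeta w_m^\dagger\gamma^m(\gamma\cdot P)^{-1}\gamma^n(w_n\zeta)$. We contract the $w$'s and expand to first order in $Z$, which acts as $-\partial_a$ on either propagator. The fermion propagator produces $\mathrm{Tr}\,\zeta_\alpha\zeta_\beta Z_a$, and the boson propagator produces $\mathrm{Tr}\,\zeta_\alpha Z_a\zeta_\beta$. These have opposite expectation values. By (8) the result is $\nu A_F$, where

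$$
A_F=\frac1{20}\mathrm{Tr}\,\mathrm{tr}\Big[\bar\gamma^a\gamma^m\big(\partial_aR\;G_{nm}-R\,\partial_aG_{nm}\big)\gamma^n\Big] \tag{13}
$$

and $\mathrm{tr}$ is the spinor trace.

*Bosons of the stack.* The probe and the origin lie in a common hyperplane, and the moments of $Z$ through fourth order are $O(10)$ invariant. Reflection in that hyperplane removes all terms with an $\epsilon$ tensor, including the phase of the fermion determinant. The determinants then give [1]

$$
\Gamma[P]=\mathrm{Tr}\log(P^2+2\mathcal F)-\tfrac12\mathrm{Tr}\log\big(P^2+\tfrac12\gamma^m\bar\gamma^n\mathcal F_{mn}\big)-2\,\mathrm{Tr}\log P^2, \tag{14}
$$

with vector and spinor indices included in the traces. Appendix A shows that its average is

$$
\langle\Gamma[P]\rangle=(M+a_1\Box+a_2\Box^2)\,\Gamma[Y]+\nu A_B+O(g^3), \tag{15}
$$

where $\Box=\partial_a\partial_a$. The constants $a_1=\langle\mathrm{Tr}Z^2\rangle/20$ and $a_2=\langle\mathrm{Tr}Z_1^4\rangle/24$ are the two undetermined moments. The term $\nu A_B$ depends on the stack only through (7).

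### Matching with supergravity

Let $x_k=Tf_k$. Sums and products over $k$ run from 1 to 5. The probe is a set of harmonic oscillators, so its heat trace is

$$
\Theta(T)=\mathrm{Tr}\,e^{-TY^2}=j\,\rho\int d^{2q}\sigma\,e^{-TU^2},\qquad j=\prod_k\frac{x_k}{\sinh x_k}. \tag{16}
$$

The brane is infinite, so individual traces can have divergences polynomial in $\vec\Delta$. All manipulations of the interaction terms are understood after enough $\vec\Delta$-derivatives to make the traces converge. The polynomial is fixed by requiring the force to vanish at infinity.

The one-loop action is

$$
\Gamma[Y]=-\int_0^\infty\frac{dT}{T}\,\Theta\,\chi,\qquad \chi=2\sum_k\cosh2x_k-8\prod_k\cosh x_k-2 . \tag{17}
$$

The product $j\chi=2p_2(x)-p_1(x)^2+O(x^8)$ has no term of degree six, as already noted in [5]. Hence

$$
\Gamma[Y]=\rho\int d^{2q}\sigma\Big[-\frac{6(2p_2-p_1^2)}{U^8}+O(f^8)\Big].
$$

Since $U^{-8}$ is harmonic, $\Box\Gamma[Y]$ starts at eighth order in $f$. This is why $a_1$ and $a_2$ drop out.

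The remaining terms take the form

$$
E+A_F+A_B=\int_0^\infty dT\,T\,\Theta\;(\mathcal N_E+\mathcal N_F+\mathcal N_B). \tag{18}
$$

Appendix A gives the three functions to all orders in the flux, and Appendix B expands them. With $p_r=p_r(x)$, their Taylor coefficients are:

| | $1$ | $p_1$ | $p_2$ | $p_1^2$ | $p_3$ | $p_1p_2$ | $p_1^3$ |
|---|---|---|---|---|---|---|---|
| $\mathcal N_E$ | $64$ | $\frac{50}{3}$ | $\frac{18}{5}$ | $\frac{4}{15}$ | $\frac{116}{315}$ | $\frac{16}{315}$ | $0$ |
| $\mathcal N_F$ | $-64$ | $-\frac{304}{15}$ | $-\frac{24}{5}$ | $-\frac{4}{15}$ | $-\frac{544}{1575}$ | $-\frac{296}{1575}$ | $\frac{4}{175}$ |
| $\mathcal N_B$ | $0$ | $\frac{18}{5}$ | $\frac{6}{5}$ | $0$ | $\frac{4}{75}$ | $\frac{2}{25}$ | $-\frac{1}{75}$ |
| Sum | $0$ | $0$ | $0$ | $0$ | $\frac{8}{105}$ | $-\frac{6}{105}$ | $\frac{1}{105}$ |

Now use $\int_0^\infty dT\,T^7e^{-TU^2}=7!/U^{16}$ and $7!/105=48$. Through order $g^2$ we obtain our main result:

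$$
\boxed{\;S_{\rm eff}=\rho\int d^{2q}\sigma\Big[\frac{p_1}{2g^2}-\frac{6M}{U^8}(2p_2-p_1^2)+\frac{48g^2(M^2-1)}{U^{16}}(8p_3-6p_1p_2+p_1^3)+O(f^8)\Big]+g^2E\;} \tag{19}
$$

Here $p_r=p_r(f)$. The last term is independent of $M$, as is the $-1$ in $M^2-1$. At fixed $g^2M$ both are non-planar corrections of relative order $1/M^2$, which the classical probe action does not describe. The planar part of (19) is exactly (6). The matrix integral thus reproduces the background (2) at second order in $H$.

A supersymmetric case checks (18) to all orders in the flux. A D3-brane with $f_1=f_2$ is BPS with respect to the instantons and should feel no force. For $x_1=x_2=x$, equations (A2), (A6) and (A10) give

$$
\begin{aligned}
\mathcal N_E&=26+16\frac{\sinh2x}{x}+6\cosh2x,\\
\mathcal N_F&=-\frac{112}5-16\frac{\sinh2x}{x}-\frac{48}5\cosh2x,\\
\mathcal N_B&=\frac{18}5(\cosh2x-1).
\end{aligned} \tag{20}
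$$

Their sum vanishes identically.

The result also contains a structure that the backgrounds of [6,7] cannot detect. We have

$$
8p_3-6p_1p_2+p_1^3=3p_1(2p_2-p_1^2)+24\sum_{k<l<m}f_k^2f_l^2f_m^2,
$$

and the last sum requires flux of rank at least six. For a D5-brane with $f_1=f_2+f_3$, the function $\chi$ vanishes identically. There is then no one-loop force, and the leading planar interaction is the nonlinear term $1152\,g^2M^2f_1^2f_2^2f_3^2/U^{16}$.

## Matrix RG flow at finite $N$

In the BZJ flow the positions of the removed instantons are integrated over as well. The absence of a Gaussian term prevents a perturbative treatment, but (8) is enough to find the running.

Choose generators of $su(N)$ with $\mathrm{Tr}\,T^AT^B=\delta^{AB}$ and $[T^A,T^B]=if^{ABC}T^C$. The lowest non-vanishing correlator with fermions is $\langle X\psi\psi\rangle$. By $SO(10)$ invariance it is proportional to $\bar\gamma^m_{\alpha\beta}$. Fermi statistics then makes it antisymmetric in the colour indices of the two fermions. The only such invariant of $su(N)$ is $f^{ABC}$. Since $f^{ABC}\,\mathrm{Tr}\,T^BT^AT^C=-iN(N^2-1)$, equation (8) at rank $N$ fixes the coefficient:

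$$
\langle X^A_m\psi^B_\alpha\psi^C_\beta\rangle=\frac{i}{20}\,\frac{g^2}{N}\,f^{ABC}\,\bar\gamma^m_{\alpha\beta}. \tag{21}
$$

The identity $\langle S_F\rangle=-8d$ holds at each fixed $X$, so (21) is independent of the cutoff.

Now integrate out every component orthogonal to the upper-left $su(n)$ block, for any $2\le n<N$. We do not rescale the fields, because $2\pi\alpha'X$ is a position and supersymmetry ties the normalization of $\psi$ to that of $X$. The resulting action contains all the operators generated by the flow. By construction, its correlators are those of the original model with indices restricted to $su(n)$.

The structure constants of $su(N)$ restrict to those of $su(n)$. The three-point function of the full effective theory is therefore still (21), with the original value of $g^2/N$. It equals the three-point function of the rank-$n$ IKKT model with coupling $g(n)$ if and only if $g^2(n)/n=g^2(N)/N$. Equivalently,

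$$
g_s(n)=\frac nN\,g_s(N). \tag{22}
$$

This is the running of [3], now exact at finite rank and obtained from an expectation value. It is the only running for which a Callan–Symanzik equation can hold for correlators of the unrescaled fields.

We can use (22) to test the tension term, which played no role in its derivation. The normalized partition function used in [3], based on [15,18], is

$$
Z(N)=e^{-2\pi N/g_s-2\pi iNC_0}\Big(\frac{g_s}{N}\Big)^{7/2}\sigma_{-2}(N),\qquad\sigma_{-2}(N)=\sum_{m|N}m^{-2}. \tag{23}
$$

Its phase is preserved by keeping $NC_0$ fixed, as in [3]. Under (22) the tension and the power-law prefactor are each invariant. Since $1\le\sigma_{-2}<\pi^2/6$,

$$
\Big|\log\frac{Z(N)}{Z(n)}\Big|=\Big|\log\frac{\sigma_{-2}(N)}{\sigma_{-2}(n)}\Big|<\log\frac{\pi^2}{6}. \tag{24}
$$

The vacuum energy needed beyond the tension term is thus independent of $g_s$. It stays bounded however many rows are removed, and no averaging of the divisor function is required.

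## Discussion

Two exact correlators of a strongly coupled D-instanton stack give both the $H^2$ term of the probe action and a finite-$N$ form of the BZJ running.

The two results carry different weight as evidence for holography. Equation (22) survives the addition of any $SO(10)$-invariant and gauge-invariant bosonic potential for which the integral exists and is non-zero, so it does not rely on supersymmetry. It also does not imply that all other correlators flow into those of the lower-rank IKKT model. Equation (19) is the dynamical test: four cancellations and three non-zero coefficients come out as supergravity requires.

Equation (19) is a term-by-term expansion through order $g^2$, for constant commutators and in the gauge (10). Like the comparisons in [3,6,7], it is made at small $g^2M/U^4$, whereas the geometry is weakly curved when that parameter is large. Agreement in the latter regime requires the absence of higher corrections. For D0-branes this follows from supersymmetry [19]. We have not proved it for IKKT.

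Sixth order is a natural endpoint for this method. At order $f^8$, the term $a_1\Box\Gamma$ in (15) contributes a multiple of $\langle\mathrm{Tr}Z^2\rangle/U^{18}$. The probe then resolves the size of the stack, which scaling identities do not determine.

## Appendix A: Evaluating the three contributions

We use Schwinger parameters $s=uT$ and $t=vT$ with $u+v=1$, so that $ds\,dt=T\,dT\,dv$. From (16),

$$
\Box\Theta=-4T^2\Big(\partial_T+\frac1T\sum_kx_k\coth x_k\Big)\Theta .
$$

For a function $\varphi(x)=O(x^4)$, integration by parts produces no boundary term and gives

$$
\int dT\,\varphi\,\Box\Theta=4\int dT\,T\,\Theta\,\mathcal D\varphi,\qquad \mathcal D=\sum_kx_k\frac{\partial}{\partial x_k}+2-\sum_kx_k\coth x_k . \tag{A1}
$$

**Quartic vertices.** Insert $G=\int ds\,e^{-sY^2}e^{-2s\Phi}$ in (12), and let $C(v)=\sum_k\cosh2vx_k$. The five terms give $2C(u)C(v)$, $C(1)$, $-2C(u-v)$, $4C(v)$ and $-1$. Since $C(u-v)$ and $C(v)$ have the same integral,

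$$
\mathcal N_E=C(1)-1+2\int_0^1dv\,C(v)\,[C(u)+1]. \tag{A2}
$$

**Fermions of the stack.** Write $R=\int dt\,\bar\gamma^bY_b\,e^{-tY^2}e^{-t\Sigma}$ with $\Sigma=\frac12\gamma^m\bar\gamma^n\Phi_{mn}$. Then $A_F=\frac1{20}\int ds\,dt\,\mathcal T_{ab}\mathcal B_{ab}$, where

$$
\begin{aligned}
\mathcal T_{ab}&=\mathrm{tr}(\bar\gamma^a\gamma^m\bar\gamma^be^{-t\Sigma}\gamma^n)\,V_{nm},\qquad V=e^{-2s\Phi},\\
\mathcal B_{ab}&=\mathrm{Tr}\big[\partial_a(Y_be^{-tY^2})\,e^{-sY^2}-Y_be^{-tY^2}\partial_ae^{-sY^2}\big].
\end{aligned}
$$

The relation $e^{tY^2}Ye^{-tY^2}=e^{-2t\Phi}Y$ and Duhamel's formula give

$$
\partial_ae^{-tY^2}=-e^{-tY^2}\Big(\frac{1-e^{-2t\Phi}}{\Phi}\,Y\Big)_a .
$$

By cyclicity, $\mathrm{Tr}(e^{-TY^2}Y_aY_b)/\Theta$ equals $[\Phi/(1-e^{-2T\Phi})]_{ab}$ along the brane. It equals $\Delta_a\Delta_b$ in the transverse directions. Together these give

$$
\mathcal B_{ab}=\Big(2e^{t\Phi}\frac{\sinh s\Phi}{\sinh T\Phi}\Big)_{ab}\Theta+\frac{s-t}{2T^2}\,\partial_a\partial_b\Theta, \tag{A3}
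$$

where the first term is extended to $\Phi=0$ by continuity.

The chiral part of the spinor trace drops out by the reflection argument above (14). The rest obeys Wick's theorem, with

$$
\mathrm{tr}\,e^{-t\Sigma}=16\Pi,\qquad \Pi=\prod_k\cosh vx_k,
$$

and contraction $\langle\gamma^m\bar\gamma^n\rangle=\theta_{mn}$, where $\theta=1+\tanh t\Phi$. Therefore

$$
\mathcal T=16\Pi\,\big[\theta^TV\theta+\theta V^T\theta-(\theta_{nm}V_{nm})\,\theta\big]. \tag{A4}
$$

Define

$$
\beta(x)=\frac{\sinh ux}{\sinh x\cosh vx},\qquad\tau(x)=\frac{\cosh(1+u)x}{\cosh vx}, \tag{A5}
$$

so that $\theta_{nm}V_{nm}=2\sum_k\tau(x_k)$. Summing over the eigenvalues $\pm f_k$ of $\Phi$, the first term of (A3) contracts with (A4) to give $-128\,\Pi\,\Theta\sum_{k\ne l}\beta(x_k)\tau(x_l)$.

The second term of (A3) is purely transverse. In those directions $\mathcal T_{ab}=-32\,\Pi\,[\sum_k\tau(x_k)-1]\,\delta_{ab}$. Using (A1),

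$$
\begin{aligned}
\mathcal N_F&=-\tfrac{32}{5}\,(I+\mathcal DK),\\
I&=\int_0^1dv\,\Pi\sum_{k\neq l}\beta(x_k)\tau(x_l),\\
K&=\int_0^1dv\,\frac{u-v}{2}\,\Pi\Big[\sum_k\tau(x_k)-1\Big].
\end{aligned} \tag{A6}
$$

Appendix B confirms that $K=O(x^4)$, as (A1) requires.

**Bosons of the stack.** We use the worldline representation [20] for each heat kernel in (14). For a spin term $\mathcal V$ linear in $\mathcal F$,

$$
e^{-T(P^2+\mathcal V)}=\mathbb E\;\mathcal P\exp\int_0^T(iP\cdot dy-\mathcal V\,dt), \tag{A7}
$$

where paths start at the origin and have weight $\exp(-\frac14\int\dot y^2)$. Here $P=Y\otimes1-1\otimes Z^T$, so the Wilson line factorizes. The matrices $-Z^T$ have the same moments as $Z$.

Write $y(t)=\kappa t/T+\xi(t)$, with $\xi$ a closed loop. The probe trace forces $\kappa$ to be transverse. It also supplies $e^{i\kappa\cdot\Delta}$ and the phase from the flux through $\xi$. Each factor of $\kappa^2$ thus acts as $-\Box$ on $\Theta$.

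In a plane with flux $f$, expand $\xi_1+i\xi_2=\sum_nz_ne^{i\omega_nt}$ with $\omega_n=2\pi n/T$. The action is $\frac T4\sum_n\omega_n(\omega_n+2if)|z_n|^2$. Its normalized determinant gives $x/\sinh x$, and

$$
\sum_{n\neq0}\langle|z_n|^2\rangle=T\,\ell(x),\qquad\ell(x)=\frac{x\coth x-1}{x^2}. \tag{A8}
$$

Now expand the source trace through fourth order in $Z$. Odd powers of $\kappa$ vanish under $\xi\to-\xi$. The terms $-\frac12\mathrm{Tr}(\kappa\cdot Z)^2$ and $\frac1{24}\mathrm{Tr}(\kappa\cdot Z)^4$ give $a_1$ and $a_2$ in (15). Two quartic terms remain.

(i) At order $\kappa^0$ the path is closed. The logarithm of its Wilson loop is a sum of commutators, beginning with the flux of $[Z_a,Z_b]$ through the loop. Commutators are traceless. The quartic term, including spin insertions, therefore depends on $Z$ only through $\mathrm{Tr}[Z_a,Z_b][Z_c,Z_e]$. It has the same form as the second-order variation under a constant shift of $\Phi$.

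By (7), each of the 45 real components of this shift has second moment $\nu/5$. Thus $j\chi$ is replaced by $\frac{\nu}{10}T^2\nabla^2(j\chi)$. Here $\nabla^2$ is the Laplacian on antisymmetric $10\times10$ matrices, whose radial part is

$$
\nabla^2=\sum_k\partial_{x_k}^2+4\sum_{k<l}\frac{x_k\partial_{x_k}-x_l\partial_{x_l}}{x_k^2-x_l^2}. \tag{A9}
$$

The derivatives are taken before any $x_k$ is set to zero.

(ii) At order $\kappa^2$ there are two insertions of $i\kappa\cdot Z/T$, at times $t_1$ and $t_2$. Let $\eta=\xi(t_1)-\xi(t_2)$. Since $\langle\mathrm{Tr}(\kappa\cdot Z)^2[Z_a,Z_b]\rangle=0$, spin terms drop out and the two arcs may be replaced by $e^{\pm i\eta\cdot Z}$. The quartic term is

$$
-\frac1{4T^2}\iint dt_1dt_2\,\langle\mathrm{Tr}[\eta\cdot Z,\kappa\cdot Z]^2\rangle=\frac{\nu}{20T^2}\iint dt_1dt_2\,\big[\kappa^2\eta^2-(\kappa\cdot\eta)^2\big].
$$

In each plane $\iint\eta^2=2T^2\sum_{n\ne0}|z_n|^2$. By (A8), the path average is $\frac{\nu T}{10}\kappa^2L$ with $L=\sum_k\ell(x_k)-\frac16$. The subtraction removes the direction along $\kappa$.

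Inserting (i) and (ii) into the proper-time integral (17) and using (A1),

$$
\mathcal N_B=-\frac{\nabla^2(j\chi)}{10\,j}+\frac25\,\mathcal D(\chi L). \tag{A10}
$$

## Appendix B: Expanding in the flux

In this appendix $p_r=p_r(x)$ and $\chi_4=2p_2-p_1^2$. To the order needed, $\mathcal D=x\cdot\partial_x-3-p_1/3$.

**First row.** We have $C(v)=5+2v^2p_1+\frac23v^4p_2+\frac4{45}v^6p_3+\dots$. Equation (A2) becomes

$$
\mathcal N_E=64+22\Big(\frac{2p_1}3+\frac{2p_2}{15}+\frac{4p_3}{315}\Big)+\Big(2p_1+\frac{2p_2}3+\frac{4p_3}{45}\Big)+\frac{4p_1^2}{15}+\frac{16p_1p_2}{315}+\dots
$$

**Second row.** From (A5), $\beta=1-\coth x\tanh vx$ and $\tau=1+2\beta\sinh^2x$. Write $\beta=u+\sum_{r\ge1}\beta_rx^{2r}$ and $\tau=1+\sum_{r\ge1}\tau_rx^{2r}$. Then

$$
\begin{aligned}
\beta_1&=-\frac{v-v^3}{3},&\tau_1&=2(1-v),\\
\beta_2&=\frac{v+5v^3-6v^5}{45},&\tau_2&=\frac23(1-2v+v^3),\\
\beta_3&=-\frac{2v+7v^3+42v^5-51v^7}{945},&\tau_3&=\frac4{45}(1-3v+5v^3-3v^5).
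\end{aligned}
$$

The other ingredients are

$$
\sum_{k\ne l}\beta(x_k)\tau(x_l)=20u+4\sum_r(\beta_r+u\tau_r)p_r+\sum_{r,r'}\beta_r\tau_{r'}(p_rp_{r'}-p_{r+r'}),
$$

$$
\Pi=1+\frac{v^2p_1}{2}+v^4\Big(\frac{p_1^2}8-\frac{p_2}{12}\Big)+v^6\Big(\frac{p_1^3}{48}-\frac{p_1p_2}{24}+\frac{p_3}{45}\Big)+\dots
$$

Integrating these polynomials in $v$ gives

$$
I=10+\frac{19p_1}6+\frac{2p_2}3+\frac{p_1^2}{12}+\frac{17p_3}{315}+\frac{11p_1p_2}{560}+\frac{13p_1^3}{10080}+\dots,
$$

$$
K=\chi_4\Big(\frac1{24}+\frac{p_1}{160}\Big)+\dots,\qquad\mathcal DK=\chi_4\Big(\frac1{24}+\frac{7p_1}{1440}\Big)+\dots
$$

Substitution in (A6) gives the second row.

**Third row.** Expanding (16) and (17),

$$
\chi=\chi_4\Big(1+\frac{p_1}6\Big)+O(x^8),\qquad\frac1j=1+\frac{p_1}6+\frac{p_1^2}{72}-\frac{p_2}{180}+\dots,
$$

$$
j\chi=\chi_4+\frac{p_4}{15}-\frac{4p_1p_3}{45}-\frac{p_2^2}{60}+\frac{p_1^2p_2}{20}-\frac{p_1^4}{144}+O(x^{10}).
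$$

With $p_0=5$, equation (A9) implies

$$
\nabla^2p_r=4r\sum_{a+b=r-1}p_ap_b-2r\,p_{r-1},\qquad\nabla p_r\cdot\nabla p_{r'}=4rr'\,p_{r+r'-1}.
$$

It follows that

$$
\nabla^2(j\chi)=-36p_1-\frac{8p_3}{15}+\frac{7p_1p_2}{15}-\frac{p_1^3}{10}+\dots,
$$

$$
-\frac{\nabla^2(j\chi)}{10j}=\frac{18p_1}5+\frac{3p_1^2}5+\frac{4p_3}{75}-\frac{p_1p_2}{15}+\frac{3p_1^3}{50}+\dots
$$

Finally $L=\frac32-\frac{p_1}{45}+\dots$, so

$$
\chi L=\chi_4\Big(\frac32+\frac{41p_1}{180}\Big)+\dots,\qquad\frac25\mathcal D(\chi L)=\chi_4\Big(\frac35+\frac{11p_1}{150}\Big)+\dots
$$

Adding the two terms of (A10) gives the third row.
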